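\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{notation}[thm]{Notation}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\ZR}{\hat Z(\gamma)_{\mathbb R}}

\title[Toda lattice and nonpositive curvature]{Toda lattice and nonpositive curvature for real split semisimple Lie algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the compactified isospectral manifolds of the Toda lattice carry smooth Riemannian metrics with nonpositive curvature operator. This holds for every real split semisimple Lie algebra. It covers the indefinite lattice with any regular spectrum, real or not, and the Tomei manifolds of the definite lattice. All these metrics come from one explicit K\"ahler metric on the toric variety of Weyl chambers, invariant under the Weyl group. The construction applies to every simple polytope without acute plane angles, and makes the associated right-angled Coxeter group act cocompactly on a Hadamard manifold.
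\end{abstract}

\maketitle

\section{Introduction}\label{S1}

This paper is about the Riemannian geometry of the closed manifolds on which the nonperiodic Toda lattice evolves. They appear both as completed level sets of an integrable system and as real forms of a toric variety. We first recall the lattice and what is known about these manifolds. Our construction then takes place on the moment polytope, and we return to the lattice in the last section.

Let $\g$ be a real split semisimple Lie algebra of rank $l$, with split Cartan subalgebra $\h$, simple roots $\alpha_1,\dots,\alpha_l$, Chevalley generators $h_{\alpha_i},e_{\pm\alpha_i}$ and Weyl group $W$. On the \emph{Jacobi elements}
\begin{equation}\label{jacobi}
y=\sum_{i=1}^l a_ih_{\alpha_i}+\sum_{i=1}^l\left(b_ie_{-\alpha_i}+e_{\alpha_i}\right),
\qquad a_i\in\R,\quad b_i\in\R\setminus\{0\},
\end{equation}
the Toda lattice is the system
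\[
\frac{da_i}{dt}=b_i,\qquad
\frac{db_i}{dt}=-b_i\sum_{j=1}^l\alpha_i(h_{\alpha_j})\,a_j .
\]
It preserves the level sets $J(\gamma)_\R$, $\gamma\in\R^l$, of the Chevalley invariants. We call $\gamma$ \emph{regular} if $J(\gamma)_\R$ contains a semisimple element $y$, and \emph{split} if in addition $\operatorname{ad}y$ has real eigenvalues. For $\mathfrak{sl}(l+1,\R)$, regularity means that the eigenvalues of the matrix $y$ are distinct.

When some $b_i$ is negative, a solution can blow up in finite time. Kostant's map \cite{Ko} embeds $J(\gamma)_\R$ in the real flag manifold, and for regular $\gamma$ its closure $\ZR$ is a closed $l$-manifold on which the flow is complete. The added points are the blow-ups and the \emph{subsystems}, where some $b_i$ vanish. For split $\gamma$, Kodama and Ye \cite{KY} constructed this manifold in type $A$. Casian and Kodama \cite{CK} treated all types, gave a cell decomposition and an action of $W$, and identified the manifold with a real toric variety.

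The definite lattice, with all $b_i>0$, has an older completion. For a regular element $\Lambda\in\h$, the \emph{Tomei manifold} $\mathcal T(\Lambda)$ consists of the conjugates of $\Lambda$ that lie in
\[
\h+\sum_{i=1}^l\R\,(e_{\alpha_i}+e_{-\alpha_i}).
\]
In type $A$ it is the set of symmetric tridiagonal matrices with a given simple spectrum.

Tomei \cite{To} discovered that $\mathcal T(\Lambda)$ is aspherical in type $A$, and Davis \cite{D1} proved this in all types. By Gromov's criterion \cite{Gr}, these manifolds and the corresponding real toric varieties have singular, piecewise Euclidean metrics that are locally CAT(0); see Davis, Januszkiewicz and Scott \cite{DJS}. It is natural to ask whether the asphericity comes from a \emph{Riemannian} metric of nonpositive curvature. A CAT(0) metric does not guarantee this. There are counterexamples in dimensions at least five \cite{DJ}, and counterexamples built from right-angled reflection groups in dimension four \cite{DJL}.

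In rank two the isospectral manifolds are surfaces. In rank three one can use three-manifold geometry: the Tomei manifold of $\mathfrak{sl}(4,\R)$ is the double of a hyperbolic manifold of finite volume \cite{D1}, so Leeb's theorem \cite{Le} applies. For simple algebras of higher rank we know of no earlier Riemannian result. The closest constructions are the blow-ups of Abresch and Schroeder \cite{AS} and the hyperbolization of Ontaneda \cite{On}, both of which start from hyperbolic manifolds.

Two properties expected of nonpositively curved manifolds have been obtained by other means. Leung and Reiner \cite{LR} determined the sign of the Euler characteristic, in the form of the signature of the complex toric variety. Avramidi, Okun and Schreve \cite{AOS} proved the Singer conjecture for the Tomei manifolds of type $A$. The class of non-acute polytopes that we use is the one studied in \cite{LR}.

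\subsection{Main Theorems}

We regard the curvature tensor as a quadratic form $\mathcal R$ on bivectors, normalized so that $\mathcal R(\xi\wedge\eta)$ is the sectional curvature when $\xi,\eta$ are orthonormal. A metric has \emph{nonpositive curvature operator} if $\mathcal R\le0$ on all bivectors. This is stronger than nonpositive sectional curvature. It passes to products and to totally geodesic submanifolds.

\begin{thm}\label{T1}
Let $\g$ be a real split semisimple Lie algebra of rank $l$.
\begin{itemize}
\item[a)] For every regular $\gamma$, the manifold $\ZR$ has a $C^\infty$ Riemannian metric with nonpositive curvature operator, in which the subsystems are totally geodesic. For split $\gamma$ the metric is invariant under $(\Z/2)^l\rtimes W$.
\item[b)] Every Tomei manifold $\mathcal T(\Lambda)$ has a $C^\infty$ Riemannian metric with nonpositive curvature operator.
\item[c)] Let $\g$ be simple, $l\ge2$ and $\gamma$ split. The curvature operators in a) and b) are negative definite on a nonempty open set, and the universal covers are neither Riemannian products nor symmetric spaces. If $l\ge3$, neither manifold has a metric of negative sectional curvature.
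\end{itemize}
\end{thm}

We deduce this from a result on polytopes. A simple Euclidean polytope is \emph{non-acute} if none of its two-dimensional faces has an acute angle.

\begin{thm}\label{T2}
Let $X$ be a smooth projective toric variety whose moment polytope is non-acute for some inner product. Then every K\"ahler class on $X$ contains a metric, invariant under the compact torus, in which the real locus $X(\R)$ is totally geodesic and has nonpositive curvature operator.
\end{thm}

Theorem \ref{Ttoric} extends this to twisted real forms, which are needed when the spectrum is not real. The same metric exists when the polytope is not rational.

\begin{thm}\label{T3}
Let $P$ be a non-acute simple polytope of dimension $l$. Let $\Gamma_P$ be the right-angled Coxeter group generated by its facets, and $\operatorname{Sym}(P)$ its group of Euclidean symmetries. Then $\Gamma_P\rtimes\operatorname{Sym}(P)$ acts properly, cocompactly and isometrically on a complete simply connected Riemannian $l$-manifold with nonpositive curvature operator. The group $\Gamma_P$ acts by reflections, with fundamental chamber $P$.
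\end{thm}

The metric is the Hessian of a convex function on $P$. Its curvature is given, up to factors of known sign, by the entries of the inverse of a positive definite matrix whose off-diagonal entries are nonpositive. For the Toda lattice this matrix is the symmetrized Cartan matrix plus a diagonal matrix. The sign of the curvature therefore has the same origin as the positivity of the inverse Cartan matrix.

\subsection{Outline of the paper}

In \S\ref{S2} we work out ranks one and two. In \S\ref{S3} we fix notation for polytopes, and in \S\ref{S4} we define the metric and compute its curvature.

In \S\ref{S5} we prove Theorem \ref{T3} and apply it to barycentric subdivisions and to blow-ups of hyperplane arrangements. In \S\ref{S6} we prove Theorem \ref{T2} and give a necessary condition for its conclusion.

In \S\ref{S7} we return to the Toda lattice and prove Theorem \ref{T1}.

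\section{Examples of $\mathfrak{sl}(l+1,\R)$, $l=1,2$}\label{S2}

In these examples $\gamma$ is split and the roots have squared length $2$. The manifold $\ZR$ is a union of $2^l$ copies of the convex hull of a regular $W$-orbit, glued along the subsystems. Fix a small $\varepsilon>0$ and a smooth function $\psi:(0,\infty)\to[0,\infty)$ such that
\begin{equation}\label{psi}
\psi'\le0,\qquad \psi(s)=\frac1{2s}\ \text{ for $s$ near $0$},\qquad
\psi(s)=0\ \text{ for } s\ge\varepsilon .
\end{equation}

\subsection{The example of $\mathfrak{sl}(2,\R)$}

The polytope is an interval, and two copies form a circle. Near an endpoint $s=0$ we replace the Euclidean metric $2\,ds^2$ by $(2+\psi(s))\,ds^2$. On the two copies together we use the coordinate $r=\pm\sqrt{2s}$. Near $r=0$ the metric is then $(1+2r^2)\,dr^2$, which is smooth. This is the reason for the pole in (\ref{psi}).

\subsection{The example of $\mathfrak{sl}(3,\R)$}

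The polytope is a hexagon with angles $2\pi/3$. Four copies meet at each vertex, so the angles must be reduced to $\pi/2$. Near a vertex take affine coordinates $s_1,s_2\ge0$ whose coordinate vectors are the roots along the two edges, and put
\[
(g_{ij})=\begin{pmatrix}2+\psi(s_1)&-1\\-1&2+\psi(s_2)\end{pmatrix},
\qquad D=\det(g_{ij}).
\]
By Proposition \ref{Pcurv} below, the Gauss curvature is
\[
-\frac{\psi'(s_1)\,\psi'(s_2)}{4D^2}\le0 ,
\]
and the hexagon is flat away from its six corners. With $p=2+\psi(s_1)$ and $q=2+\psi(s_2)$, the total curvature of one corner is
\[
-\frac14\int_2^\infty\!\!\int_2^\infty\frac{dp\,dq}{(pq-1)^{3/2}}=-\frac\pi6 .
\]
The $24$ corners give $-4\pi$, so the Euler characteristic is $-2$. This agrees with the description of $\ZR$ in \cite{KY,CK} as the connected sum of two Klein bottles.

\section{Notation, non-acute polytopes}\label{S3}

\begin{notation}
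Let $V$ be a Euclidean space of dimension $l$, and let $P\subset V$ be a simple convex polytope with nonempty interior $P^\circ$. For each facet $F$ fix an affine function $\ell_F$ that vanishes on $F$ and is positive on $P^\circ$.

At a vertex $v$, the functions $\ell_F$ of the $l$ facets through $v$ form a system of affine coordinates $s_1,\dots,s_l$. We call them the \emph{coordinates at $v$}. The vectors $\partial_i=\partial/\partial s_i$ point along the edges that leave $v$. Their Gram matrix is denoted by $A^v$.
\end{notation}

\begin{defn}
The polytope $P$ is \emph{non-acute} if $A^v_{ij}\le0$ for every vertex $v$ and all $i\ne j$.
\end{defn}

Any two edges at a vertex of a simple polytope span a two-dimensional face, so this agrees with the definition in \S\ref{S1}. The condition depends only on the normal fan of $P$ and the inner product.

\begin{lem}\label{Lperm}
Let $W$ be a finite reflection group of rank $l$ acting on $V$. Let $P_W$ be the convex hull of the orbit of a point $\lambda$ in the open fundamental chamber.
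\begin{itemize}
\item[a)] The polytope $P_W$ is simple and non-acute.
\item[b)] If $F$ is a facet, $w\in W$ and $wF\cap F\ne\emptyset$, then $wF=F$.
\end{itemize}
\end{lem}

\begin{proof}
The normal fan of $P_W$ is the fan of chambers. The edges at $w\lambda$ have directions $-w\alpha_1,\dots,-w\alpha_l$, and $(\alpha_i,\alpha_j)\le0$ for $i\ne j$. This gives a).

The outer normals of the facets through $w\lambda$ are the $l$ rays of one chamber. A closed chamber meets each $W$-orbit once, so these facets lie in different orbits. Two facets that meet have a common vertex, and b) follows.
\end{proof}

We also need a classical fact about matrices, due to Stieltjes.

\begin{lem}\label{Lst}
Let $S$ be a positive definite symmetric matrix with $S_{ij}\le0$ for $i\ne j$. Then all entries of $S^{-1}$ are nonnegative. They are all positive if the graph with edges $\{i,j\}$, $S_{ij}<0$, is connected.
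\end{lem}

\begin{proof}
Write $S=tI-N$ with $t$ larger than every eigenvalue of $S$. The entries of $N$ are nonnegative and its eigenvalues lie in $(0,t)$. Hence $S^{-1}=\sum_{k\ge0}t^{-k-1}N^k$, and both assertions follow.
\end{proof}

\section{A Hessian metric and its curvature}\label{S4}

\subsection{The potential}

Say that a facet $F$ is \emph{near} $x\in P$ if $\ell_F(x)\le\varepsilon$. We choose $\varepsilon>0$ so small that some point of $P$ has no facet near it, and that
\begin{equation}\label{near}
\text{for each $x\in P$, the facets near $x$ have a common vertex.}
\end{equation}
This is possible because, for each set of facets with empty intersection, the maximum of the corresponding functions $\ell_F$ has a positive minimum on $P$.

\begin{defn}\label{Dmetric}
Take $\psi$ as in (\ref{psi}). Let $\varphi$ satisfy $\varphi''=\psi$ and vanish for $s\ge\varepsilon$. On $P^\circ$ put
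\[
u(x)=\tfrac12|x|^2+\sum_F\varphi(\ell_F(x)),\qquad
g=\Hess u=|dx|^2+\sum_F\psi(\ell_F)\,d\ell_F^2 .
\]
\end{defn}

Since $\psi\ge0$, the tensor $g$ is a Riemannian metric on $P^\circ$. It is invariant under every Euclidean symmetry of $P$ that permutes the functions $\ell_F$.

Given $x\in P$, choose a vertex $v$ as in (\ref{near}). The facets not containing $v$ contribute nothing to $g$ in a neighborhood of $x$. In that neighborhood, and in the coordinates at $v$,
\begin{equation}\label{local}
g_{ij}=A^v_{ij}+\delta_{ij}\,\psi(s_i).
\end{equation}
We write $(g^{ij})$ for the inverse matrix.

\subsection{The curvature}

\begin{prop}\label{Pcurv}
Where (\ref{local}) holds, the curvature of $g$ on a bivector $\beta=\sum_{i<j}\beta_{ij}\,\partial_i\wedge\partial_j$ is
\begin{equation}\label{curv}
\mathcal R(\beta)=-\frac14\sum_{i<j}\psi'(s_i)\,\psi'(s_j)\,g^{ij}\,\beta_{ij}^2 .
\end{equation}
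If $P$ is non-acute, then $g$ has nonpositive curvature operator on $P^\circ$. If moreover the graph of $A^v$ is connected and $l\ge2$, then $\mathcal R$ is negative definite at all points of $P^\circ$ close enough to $v$.
\end{prop}

\begin{proof}
Subscripts on $u$ denote partial derivatives. The Christoffel symbols of the first kind are $\Gamma_{ij,k}=\frac12u_{ijk}$. Consider the general formula
\begin{align*}
R_{ijkm}={}&\tfrac12\left(\partial_j\partial_kg_{im}+\partial_i\partial_mg_{jk}
-\partial_i\partial_kg_{jm}-\partial_j\partial_mg_{ik}\right)\\
&+\sum_{p,q}g^{pq}\left(\Gamma_{im,p}\Gamma_{jk,q}-\Gamma_{ik,p}\Gamma_{jm,q}\right).
\end{align*}
The four second derivatives all equal $u_{ijkm}$, so they cancel. This leaves the usual expression for a Hessian metric (see \cite{Tot}):
\[
R_{ijkm}=\frac14\sum_{p,q}g^{pq}\left(u_{imp}u_{jkq}-u_{ikp}u_{jmq}\right).
\]
By (\ref{local}), the only third derivatives of $u$ that can be nonzero are $u_{iii}=\psi'(s_i)$. Therefore
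\[
R_{ijkm}=\frac14\,\psi'(s_i)\,\psi'(s_j)\,g^{ij}
\left(\delta_{im}\delta_{jk}-\delta_{ik}\delta_{jm}\right),
\]
which is (\ref{curv}).

Let $P$ be non-acute. The matrix (\ref{local}) is positive definite and has the same off-diagonal entries as $A^v$. Lemma \ref{Lst} gives $g^{ij}\ge0$, and (\ref{psi}) gives $\psi'(s_i)\psi'(s_j)\ge0$. Thus $\mathcal R\le0$.

If the graph of $A^v$ is connected, then all $g^{ij}$ are positive. Close to $v$ all $\psi'(s_i)$ are negative, so every coefficient in (\ref{curv}) is negative.
\end{proof}

\section{Reflection groups}\label{S5}

\subsection{Extension across the facets}

The group $\Gamma_P$ is generated by involutions $t_F$, one for each facet, where $t_F$ and $t_G$ commute if $F\cap G\ne\emptyset$. Let $\mathcal U$ be the quotient of $\Gamma_P\times P$ in which $(\delta,x)$ is identified with $(\delta t_F,x)$ for $x\in F$. It is a simply connected manifold on which $\Gamma_P$ acts properly with fundamental domain $P$. Around a face of codimension $k$, the copies of $P$ are arranged like the $2^k$ orthants of $\R^k$; see \cite{D2}.

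\begin{proof}[Proof of Theorem \ref{T3}]
Take $\ell_F$ to be the Euclidean distance to the hyperplane of $F$. Then $g$ is invariant under $\operatorname{Sym}(P)$. Put this metric on the interior of each copy of $P$ in $\mathcal U$.

Consider a point of $\mathcal U$ over $x\in P$. Choose coordinates as in (\ref{local}), and let $I=\{i:s_i(x)=0\}$. Put $r_i=\pm\sqrt{2s_i}$. For $i\in I$ the signs distinguish the $2^{|I|}$ copies of $P$ at the point, and for $i\notin I$ we take the positive sign. Every affine function on $P$ is a smooth function of the $r_i$, so these charts define a smooth structure on $\mathcal U$. In them
\[
g=\sum_{i,j}A^v_{ij}\,r_ir_j\,dr_i\,dr_j+\sum_i r_i^2\,\psi(r_i^2/2)\,dr_i^2 .
\]
By (\ref{psi}), $r_i^2\psi(r_i^2/2)=1$ for small $r_i\neq0$. Hence $g$ extends smoothly. At the given point its matrix is block diagonal. The block with indices in $I$ is the identity, and the other block is positive definite.

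We obtain a smooth metric on $\mathcal U$, invariant under $\Gamma_P\rtimes\operatorname{Sym}(P)$. It is complete because the action is cocompact. By Proposition \ref{Pcurv} its curvature operator is nonpositive on a dense set, and hence everywhere.
\end{proof}

In particular, every small cover of a non-acute polytope is a quotient of $\mathcal U$ by isometries, and so is its real moment-angle manifold. By Lemma \ref{Lperm}, the theorem applies when the nerve of $\Gamma_P$ is any finite Coxeter complex, including those of types $H_3$ and $H_4$.

\subsection{Barycentric subdivisions and blow-ups}

We record two further applications. They are not needed for the Toda lattice.

\begin{cor}
Let $C\subset V$ be a convex polytope, not necessarily simple or simplicial, with $0$ in its interior. Suppose that, for every proper face $E$, the orthogonal projection $p_E$ of $0$ to the affine span of $E$ lies in the relative interior of $E$. Then the right-angled Coxeter group whose nerve is the barycentric subdivision of $\partial C$ acts properly and cocompactly by isometries on an $l$-dimensional Hadamard manifold.
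\end{cor}

\begin{proof}
Subdivide the fan over the faces of $C$ barycentrically, using the rays through the points $p_E$. This is a sequence of stellar subdivisions, so the result is the normal fan of a simple polytope $P$.

A maximal cone corresponds to a flag $E_1\subset\dots\subset E_l$. Put $p_i=p_{E_i}$ and $p_{l+1}=0$. Since $(p_i,p_j)=|p_j|^2$ for $i\le j$, the nonzero vectors $q_i=p_i-p_{i+1}$ are mutually orthogonal. The basis dual to $p_1,\dots,p_l$ is therefore
\[
d_1=\frac{q_1}{|q_1|^2},\qquad
d_i=\frac{q_i}{|q_i|^2}-\frac{q_{i-1}}{|q_{i-1}|^2}\quad(i>1),
\]
and $(d_i,d_j)\le0$ for $i\ne j$. Up to a common sign, the $d_i$ are the edge directions at the corresponding vertex of $P$. Thus $P$ is non-acute and Theorem \ref{T3} applies.
\end{proof}

The next result uses the symmetry of the metric. It is a Riemannian version, for simplicial arrangements, of the CAT(0) metrics on maximal blow-ups constructed in \cite{DJS}.

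\begin{cor}
Take a simplicial hyperplane arrangement in $\R^{l+1}$. Blow up $\R\mathrm P^l$ along all intersections of its hyperplanes, in order of increasing dimension. The resulting manifold is homeomorphic to a closed Riemannian manifold with nonpositive curvature operator.
\end{cor}

\begin{proof}
We work on the double cover, which is a blow-up of $S^l$, and use its tiling described in \cite{DJS}. There is one tile for each $l$-simplex $\Delta$ cut out by the arrangement. The tile is a permutohedron of type $A_l$, with one facet for each proper face $\tau$ of $\Delta$. The tiles meet like orthants. Across the facet $\tau$ lies the tile of the simplex $\Delta'\supset\tau$ whose cone, modulo the linear span of $\tau$, is the negative of the cone of $\Delta$.

This gives a bijection from the vertices of $\Delta$ to those of $\Delta'$. It fixes the vertices of $\tau$, preserves the linear span of every face containing $\tau$, and induces the identification of faces of the two tiles. We may thus realize each tile as $P_W$ with $W=S_{l+1}$, and each gluing as the restriction of an element of $W$.

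A face of codimension two of a tile corresponds to a pair $\tau\subset\tau'$. The composite of the four bijections around it preserves the span of each face in a complete flag through $\tau$ and $\tau'$. A face of $\Delta$ is determined by its span, so the composite is the identity. The glued space is therefore locally modelled on $\mathcal U$, with transition maps in $\Gamma_{P_W}\rtimes W$, and it inherits the metric of Theorem \ref{T3}. The antipodal map carries tiles to tiles by vertex bijections, so it is an isometry.
\end{proof}

\section{Toric varieties and their real forms}\label{S6}

\subsection{The K\"ahler metric}

Now let $Q\subset V$ be a lattice, with dual lattice $Q^*$. Suppose that at each vertex of $P$ the differentials $d\ell_F$ form a basis of $Q^*$. The normal fan of $P$ then defines a smooth projective toric variety $X$, with open orbit
\[
T=\operatorname{Hom}(Q,\C^*)
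=\left\{\exp(\xi+\sqrt{-1}\,\theta):\ \xi\in V^*,\ \theta\in V^*/2\pi Q^*\right\}.
\]
Complex conjugation on $T$ extends to an involution $c$ of $X$, whose fixed set is $X(\R)$. Every K\"ahler class on $X$ is determined by a polytope with this normal fan. We use the following theorem of Guillemin \cite{Gu} and Abreu \cite{Ab}.

\begin{thm}\label{TGA}
Let $u$ be a smooth function on $P^\circ$ with positive definite Hessian $(u_{ij})$, and let $(u^{ij})$ be the inverse matrix. Suppose that $u-\frac12\sum_F\ell_F\log\ell_F$ extends smoothly to $P$, and that $\det(u_{ij})\prod_F\ell_F$ extends to a smooth positive function on $P$. Then
\[
(x,\theta)\mapsto\exp\left(du(x)+\sqrt{-1}\,\theta\right)
\]
is a diffeomorphism of $P^\circ\times V^*/2\pi Q^*$ onto $T$, and
\begin{equation}\label{kahler}
\sum_{i,j}u_{ij}\,dx_i\,dx_j+\sum_{i,j}u^{ij}\,d\theta_i\,d\theta_j
\end{equation}
extends to a smooth K\"ahler metric on $X$, in the class determined by $P$.
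\end{thm}

\begin{lem}\label{Lkahler}
The function $u$ of Definition \ref{Dmetric} satisfies these hypotheses. The resulting K\"ahler metric is invariant under the compact torus, under $c$, and under every orthogonal transformation of $V$ that preserves $Q$ and $P$.
\end{lem}

\begin{proof}
The function $\varphi(s)-\frac12s\log s$ is affine near $0$, and hence smooth on $[0,\infty)$. This gives the first extension.

For the second, work near $x\in P$ with the matrix (\ref{local}), and let $I=\{i:s_i(x)=0\}$. Multiply the $i$-th row by $s_i$ for each $i\in I$. All entries become smooth. At $x$ the determinant is $2^{-|I|}$ times the determinant of the positive definite block with indices outside $I$, so it is positive.

The invariance follows from (\ref{kahler}), since the orthogonal transformations in question permute the $\ell_F$ and so preserve $u$.
\end{proof}

\subsection{Real forms}

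\begin{defn}
An orthogonal transformation $\sigma$ of $V$ with $\sigma^2=1$ is \emph{admissible} if it preserves $Q$ and $P$, and if $\sigma F=F$ whenever $\sigma F\cap F\ne\emptyset$. We write $X_\sigma$ for the fixed set of $\sigma c$ on $X$, and $V_\pm$ for the eigenspaces of $\sigma$ with eigenvalues $\pm1$.
\end{defn}

The identity is admissible, and $X_1=X(\R)$. Theorem \ref{T2} is therefore a special case of the following result.

\begin{thm}\label{Ttoric}
Let $P$ be non-acute, and give $X$ the metric of Lemma \ref{Lkahler}. For every admissible $\sigma$, the set $X_\sigma$ is a closed totally geodesic submanifold of dimension $l$, with nonpositive curvature operator. Its intersections with the closures of the $T$-orbits are totally geodesic.
\end{thm}

\begin{proof}
The map $\sigma c$ is an antiholomorphic isometric involution fixing $1\in T$. Hence $X_\sigma$ is a closed, totally geodesic, totally real submanifold of dimension $l$. No open piece of such a submanifold lies in a complex hypersurface, so $X_\sigma\cap T$ is dense in $X_\sigma$. It suffices to compute the curvature there.

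In the coordinates of Theorem \ref{TGA}, the involution is $(x,\theta)\mapsto(\sigma x,-\sigma\theta)$. Thus $X_\sigma\cap T$ is the product of $P^\circ\cap V_+$ with finitely many cosets of a subtorus whose tangent space is $V_-^*$.

Let $x\in P^\circ\cap V_+$, and let $F$ be near $x$. Then $\sigma F$ is also near $x$. By (\ref{near}) the two facets meet, so $\sigma F=F$. It follows that $d\ell_F$ vanishes on $V_-$. By Definition \ref{Dmetric}, the spaces $V_+$ and $V_-$ are therefore $g$-orthogonal at $x$, and $g$ restricts to the Euclidean inner product on $V_-$. In particular, the restriction of $g^{-1}$ to $V_-^*$ does not depend on $x$.

By (\ref{kahler}), each component of $X_\sigma\cap T$ is then the Riemannian product of $(P^\circ\cap V_+,g)$ and a flat torus. The first factor is totally geodesic in $(P^\circ,g)$, because it is the fixed set of the isometry $\sigma$. Its curvature operator is nonpositive by Proposition \ref{Pcurv}, and so is that of the product.

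Finally, an orbit closure is a component of the fixed set of a compact subtorus. Its intersection with $X_\sigma$ is a union of components of the fixed set of a group of isometries, and is thus totally geodesic.
\end{proof}

\subsection{A necessary condition}

Some hypothesis on the fan is needed in Theorem \ref{T2}.

\begin{prop}\label{Pnec}
Let $X$ be a smooth projective toric variety with a K\"ahler metric invariant under $c$ and the compact torus. If $X(\R)$ has nonpositive sectional curvature, then $D\cdot C\le0$ for every invariant prime divisor $D$ and every invariant curve $C\subset D$.
\end{prop}

\begin{proof}
The curve $C$ is a fixed component of a compact subtorus. Along $C$, the tangent bundle of $X$ splits into the weight spaces of this subtorus. They are parallel line bundles, and one of them is the normal bundle $L$ of $D$.

Let $J$ be the complex structure, and take unit vectors $\xi\in TC$ and $\eta\in L$. The curvature of $L$ is the bisectional curvature
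\[
\mathcal R(\xi\wedge\eta)+\mathcal R(\xi\wedge J\eta).
\]
The subtorus fixes $\xi$ and rotates $\eta$ to $J\eta$, so the two terms are equal. At a real point we can choose $\xi$ and $\eta$ tangent to the totally geodesic submanifold $X(\R)$, and the terms are then nonpositive. Every point of $C$ is a translate of a real point by the compact torus. Hence $D\cdot C=\deg L\le0$.
\end{proof}

\begin{rem}
The conclusion of Proposition \ref{Pnec} is the local convexity of the fan in the sense of \cite{LR}. We do not know whether it can replace non-acuteness in Theorem \ref{T2}.
\end{rem}

\section{Toda lattice and the manifold $\ZR$}\label{S7}

\subsection{The isospectral manifolds as real forms}

Let $G_\C$ be the adjoint group of $\g_\C$. Let $H_\C\subset B_\C$ be its standard Cartan and Borel subgroups, and $\mathfrak b_\C$ the Lie algebra of $B_\C$. Take $V=\h^*$ with the Killing form, $Q$ the root lattice, and $P=P_W$. Then $T=H_\C$, and $X$ is the toric variety of Weyl chambers. It is smooth because the simple roots of each chamber form a basis of $Q$. By Lemma \ref{Lperm}, the polytope is non-acute and every $\sigma\in W$ with $\sigma^2=1$ is admissible.

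For a regular semisimple element $y\in\g_\C$, the centralizer $G^y_\C$ is a maximal torus. Put
\[
\mathfrak m=\mathfrak b_\C+\sum_{i=1}^l\C\,e_{-\alpha_i},\qquad
Y(y)=\left\{kB_\C\in G_\C/B_\C:\ \Ad(k)^{-1}y\in\mathfrak m\right\}.
\]
We use two known facts.
\begin{itemize}
\item $Y(y)$ is a smooth toric variety for the torus $G^y_\C$, and its fan is the fan of Weyl chambers (\cite{DPS}; see also \cite{FH}).
\item Jacobi elements are regular. For $y\in J(\gamma)_\R$, Kostant's map identifies $J(\gamma)_\R$ with a dense open subset of the real points of $G^y_\C$ (\cite[Theorem 2.4]{Ko}, \cite{CK}).
\end{itemize}
By definition, $\ZR$ is the closure of the orbit of the point $B_\C$ under these real points.

\begin{prop}\label{Pform}
For every regular $\gamma$ there is $\sigma\in W$ with $\sigma^2=1$ such that $\ZR$ is diffeomorphic to $X_\sigma$. If $\gamma$ is split, one can take $\sigma=1$.
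\end{prop}

\begin{proof}
Let $y\in J(\gamma)_\R$ be semisimple. By (\ref{jacobi}), the point $B_\C$ lies in $Y(y)$. Suppose that $b\in B_\C$ fixes $y$. Since all $b_i$ are nonzero, every simple root is trivial on the $H_\C$-component of $b$. So $b$ is unipotent. It also lies in the torus $G^y_\C$, so $b=1$.

Thus $B_\C$ is a real point with trivial stabilizer, and its orbit is open in $Y(y)$. The real points of this orbit form the orbit of the real points of $G^y_\C$. They are dense in the real locus of the smooth variety $Y(y)$. Hence $\ZR$ is the whole real locus.

Choose $k\in G_\C$ with $G^y_\C=kH_\C k^{-1}$. The map $t\mapsto ktk^{-1}B_\C$ extends to an isomorphism $X\to Y(y)$. The element $n=k^{-1}\bar k$ normalizes $H_\C$ and satisfies $n\bar n=1$. Conjugation acts trivially on $W$ because $\g$ is split, so the class $\sigma\in W$ of $n$ satisfies $\sigma^2=1$. Under our isomorphism, complex conjugation on $Y(y)$ becomes $t\mapsto\sigma(\bar t)$. Its fixed set is $X_\sigma$. If $\gamma$ is split, we can choose $k$ real.
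\end{proof}

\subsection{Proof of Theorem \ref{T1}}

\begin{proof}[Proof of a)]
Combine Proposition \ref{Pform} with Theorem \ref{Ttoric}. The subsystems are the real points of the closures of the smaller torus orbits, so they are totally geodesic. For $\sigma=1$, the group $W$ and the $2$-torsion subgroup $(\Z/2)^l$ of $H_\C$ preserve $X(\R)$. They act isometrically by Lemma \ref{Lkahler}.
\end{proof}

\begin{proof}[Proof of b)]
We use the relation between Tomei manifolds and torus orbits that goes back to Bloch, Flaschka and Ratiu \cite{BFR}. Let $\g=\mathfrak k+\mathfrak p$ be the Cartan decomposition in which $\mathfrak p$ contains $\h$ and the elements $e_{\alpha_i}+e_{-\alpha_i}$. Let $K\subset G_\C$ be the connected group with Lie algebra $\mathfrak k$, and let $M=K\cap H_\C$. The finite group $M$ is the centralizer of $\Lambda$ in $K$, and the real flag manifold is $K/M$. Put
\[
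\tilde Z=\left\{k\in K:\ \Ad(k)^{-1}\Lambda\in\mathfrak m\right\}.
\]
The group $M$ acts freely on $\tilde Z$, both on the left and on the right.

The quotient $\tilde Z/M$ is the real locus of $Y(\Lambda)$. Choosing a real point of the open orbit identifies it with $X(\R)$. In particular, $\tilde Z$ is a smooth submanifold of $K$. On the other hand,
\[
\mathfrak p\cap\mathfrak m=\h+\sum_{i=1}^l\R\,(e_{\alpha_i}+e_{-\alpha_i}),
\]
so $k\mapsto\Ad(k)^{-1}\Lambda$ induces a diffeomorphism $M\backslash\tilde Z\to\mathcal T(\Lambda)$.

Pull the metric of $X(\R)$ back to $\tilde Z$. The left action of $M$ on $\tilde Z$ covers its action on $X(\R)$ as a subgroup of the compact torus, so it is isometric. The metric therefore descends to $\mathcal T(\Lambda)$.
\end{proof}

\begin{proof}[Proof of c)]
The two manifolds have the common finite Riemannian cover $\tilde Z$, so it suffices to treat $X(\R)$. At each vertex, $A^v$ is the Gram matrix of the simple roots. Its graph is the Dynkin diagram, which is connected. By Proposition \ref{Pcurv}, the curvature operator is negative definite on a nonempty open set. A product has flat planes at every point, so the universal cover is not a product. The metric is flat where no facet is near, so the universal cover is not homogeneous, and in particular not symmetric.

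If $l\ge3$, two simple roots are orthogonal. They span a rectangular face of $P$, which corresponds to an orbit closure $\mathbb P^1\times\mathbb P^1$ in $X$. Its real points form a totally geodesic two-torus in $X(\R)$. In nonpositive curvature such a submanifold is $\pi_1$-injective. Thus $\pi_1(X(\R))$ contains $\Z^2$, and Preissmann's theorem excludes negative curvature.
\end{proof}

\begin{rem}
For split $\gamma$, the Toda flow on $X(\R)$ is translation by a one-parameter subgroup $\exp(t\eta)$ with $\eta\in V^*$. The $g$-gradient of the linear function $\eta(x)$ moves $du(x)$ with constant velocity $\eta$. Hence the indefinite Toda flow, continued through all its blow-ups, is a gradient flow for the metric of Theorem \ref{T1}.
\end{rem}

Gaifullin \cite{Ga} proved that every integral homology class of degree $l$ in a path-connected space has a nonzero multiple that is the image of the fundamental class of a finite cover of the Tomei manifold of $\mathfrak{sl}(l+1,\R)$. Together with Theorem \ref{T1} this gives:

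\begin{cor}
In each dimension $l$ there is one closed Riemannian manifold with nonpositive curvature operator such that every closed connected oriented $l$-manifold receives a map of nonzero degree from a finite cover of it.
\end{cor}

\end{document}
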